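\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\d{{\rm d}}
\def\6{\,{\rm d}}
\def\ri{{\rm i}}
\def\e{{\rm e}}
\def\im{{\sf Im}}
\def\re{{\sf Re}}
\def\ID{\mathcal{ID}}

\begin{document}

\title{On unimodality of free L\'evy processes\\ and free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the free L\'evy processes that are unimodal at all times by a
family of linear inequalities for the L\'evy measure $\rho$. We deduce that
unimodality of $|t|^p\rho(\d t)$ about $0$ forces unimodality of the
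distribution if and only if $p\ge p_*=0.2169\ldots$; the free Gamma
distributions and the freely selfdecomposable laws correspond to $p=1$. We prove
further that the free convolution of two symmetric unimodal distributions is
unimodal, as conjectured by Hasebe and Ueda.
\end{abstract}

\section{Introduction}

This paper is concerned with unimodality of the measures in $\ID(\boxplus)$, the
class of freely infinitely divisible distributions, and of free convolutions. A
probability measure on $\R$ is \emph{unimodal} with mode $m$, if it is the sum of
a multiple of $\delta_m$ and a measure whose density increases on $(-\infty,m)$
and decreases on $(m,\infty)$. Monotonicity is meant in the weak sense
throughout.

Biane showed in the appendix to \cite{BP} that the freely stable laws are
unimodal. Haagerup and Thorbj{\o}rnsen \cite{HaT} obtained the same conclusion
for the free Gamma distributions, which have L\'evy measure
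$\alpha t^{-1}\e^{-t}\6t$ on $(0,\infty)$. To describe the later work, say that a
L\'evy measure $\rho$ satisfies condition $(S_p)$, where $p\in\R$, if
\begin{equation}\label{Sp}
\rho(\d t)=\frac{k(t)}{|t|^p}\6t,\quad\text{with $k$ increasing on $(-\infty,0)$
and decreasing on $(0,\infty)$.}
\end{equation}
The condition weakens as $p$ decreases. For $p=1$ it defines the freely
selfdecomposable laws, and Hasebe and Thorbj{\o}rnsen \cite{HT} proved that all
of these are unimodal, in analogy with Yamazato's theorem \cite{Ya}. For $p=0$ it
defines the free Jurek class. Hasebe and Sakuma \cite{HS} proved, for
\emph{symmetric} $\nu$ in $\ID(\boxplus)$, that $\nu^{\boxplus s}$ is unimodal
for all $s>0$ exactly when $\nu$ is in this class. Their theorem leaves the
non-symmetric case open.

Our first result settles that case. Let $\nu$ in $\ID(\boxplus)$ have
semicircular component $a$ and L\'evy measure $\rho$, and put
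$\tau=a\delta_0+t^2\rho(\d t)$. We prove (Theorem~\ref{process}) that
$\nu^{\boxplus s}$ is unimodal for all $s>0$, if and only if
\begin{equation}\label{crit}
x\int_\R\frac{x(x^2+y^2)-t(x^2-y^2)}{((x-t)^2+y^2)^2}\,\tau(\d t)\ge0
\qquad\text{whenever $0<y<|x|$.}
\end{equation}
Unimodality of $\nu$ alone is equivalent to the same inequality along one curve
(Theorem~\ref{fixed}). As \eqref{crit} is linear in $\tau$, the sum of two freely
independent free L\'evy processes that are unimodal at all times is again
unimodal at all times.

From \eqref{crit} we obtain the optimal form of the theorems in \cite{HaT} and
\cite{HT}. Let $p_*=0.2169\ldots$ be the solution in $(0,1)$ of
\begin{equation}\label{pstar}
\pi p+(4-p)\arcsin\big(\tfrac12\sqrt p\,\big)=\tfrac{\pi}{2}.
\end{equation}
Then $(S_p)$ implies unimodality, if and only if $p\ge p_*$
(Theorem~\ref{sharp}). The threshold already appears in the family of L\'evy
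measures $\alpha t^{-p}\e^{-t}\6t$, which contains those of the free Gamma
distributions. In particular the free Jurek class has members that are not
unimodal. The classical threshold is $1$, by Yamazato's theorem together with
Wolfe's result \cite{Wo} that a compound Poisson process, whose jumps have finite
variance and non-zero mean, is not unimodal at large times.

In the symmetric case we remove infinite divisibility altogether. By a theorem
of Wintner \cite{Wi}, classical convolution preserves the class of symmetric
unimodal distributions. Hasebe and Ueda \cite{HU} conjectured the free analog.
They proved it when one factor is semicircular, and showed that symmetry of the
other factor cannot be omitted. We prove the conjecture, and the corresponding
statement for the powers $\mu^{\boxplus s}$, $s\ge1$ (Theorem~\ref{wintner}).

For the infinitely divisible case we use Huang's density formula \cite{Hu} and
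the idea from \cite{HaT} of studying a certain potential along circles tangent to
$\R$ at $0$. In \cite{HT} this potential is shown, under $(S_1)$, to be monotone
near the ends of each circle and convex in between. The new observation is that,
with the abscissa as parameter, it is convex on the upper half of each circle for
\emph{every} L\'evy measure. Theorem~\ref{wintner} rests on an inequality for
Cauchy transforms (Proposition~\ref{W}), which extends the monotonicity along
circles found in \cite{HS} to measures that need not be infinitely divisible.

Section~\ref{prelim} recalls the results that we quote. The criterion
\eqref{crit} is derived in Section~\ref{sec crit}, the exponent $p_*$ in
Section~\ref{sec exp}, and the free Wintner theorem in Section~\ref{sec sym}. One
elementary estimate is postponed to Appendix~\ref{app}.

\section{Background}\label{prelim}

We write $G_\mu(z)=\int(z-t)^{-1}\mu(\d t)$ and $F_\mu=1/G_\mu$ for a probability
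measure $\mu$ on $\R$ and $z=x+\ri y$ in the upper half-plane $\C^+$.

\subsection{Densities of freely infinitely divisible laws}\label{dens}

Let $\nu$ be a measure in $\ID(\boxplus)$, not a point mass, with free
characteristic triplet $(a,\rho,\eta)$. Then $\tau=a\delta_0+t^2\rho(\d t)$ is
non-zero, and $\int(1+t^2)^{-1}\tau(\d t)<\infty$. By \cite{BV} the inverse of
$F_\nu$ extends to the analytic function
\[
H(z)=z+\eta+\frac az+\int_\R\Big(\frac{t^2}{z-t}+t1_{\{|t|>1\}}\Big)\rho(\d t),
\qquad(z\in\C^+).
\]
The triplet of $\nu^{\boxplus s}$ is $(sa,s\rho,s\eta)$. We have
$\im H(z)=y(1-A(z))$, where
\[
A(z)=\int_\R\frac{\tau(\d t)}{|z-t|^2},\qquad(z\in\C^+).
\]
The function $A$ is real analytic, and it decreases strictly to $0$ as $y$
increases. Put
\[
v(x)=\inf\{y>0\mid A(x+\ri y)<1\},\qquad V=\{x\in\R\mid v(x)>0\},
\]
so that $\{z\in\C^+\mid A(z)=1\}=\{x+\ri v(x)\mid x\in V\}$. Put further
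\[
Q(x)=\frac{v(x)}{x^2+v(x)^2},\qquad(x\in V\cup(\R\setminus\{0\})),
\]
and note that $Q(x)\le1/(2|x|)$. We shall use the following facts from
\cite[Theorem~3.10]{Hu}, \cite{BB1} and \cite[Sections~2.3 and~3]{HS}.

\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $v$ is continuous, and $P(x)=H(x+\ri v(x))$ (a boundary value
when $v(x)=0$) is an increasing homeomorphism of $\R$.
\item The measure $\nu$ is the sum of a multiple of $\delta_{P(0)}$ and a measure
with density $f$, where $f(P(x))=Q(x)/\pi$.
\item The atom at $P(0)$ is present, if and only if $a=0$ and $\rho(\R)<1$.
\end{enumerate}
Since $A(\ri y)=ay^{-2}+\int t^2(t^2+y^2)^{-1}\rho(\d t)$, we also have
\begin{equation}\label{v0}
v(0)=0\iff a=0\ \text{ and }\ \rho(\R)\le1.
\end{equation}
In particular there is no atom when $0\in V$.

\subsection{Subordination}

Let either $\lambda=\mu_1\boxplus\mu_2$ and $s_1=s_2=1$, or
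$\lambda=\mu_1^{\boxplus s_1}$ with $s_1\ge1$, where the $\mu_j$ are arbitrary
probability measures. Put $S=\sum_js_j$. Then there are analytic maps
$\omega_j\colon\C^+\to\C^+$ such that
\begin{equation}\label{sub}
G_\lambda=G_{\mu_j}\circ\omega_j\quad\text{for each $j$},\qquad
\sum_js_j\omega_j(z)=z+(S-1)F_\lambda(z).
\end{equation}
See \cite{Bi,BB2} for the first case, and \cite{BB1} or
\cite[Proposition~2.1]{Hu} for the second.

\subsection{Unimodal measures}

Weak limits of unimodal probability measures are unimodal. By Khintchine's
theorem, every symmetric unimodal probability measure is a mixture of the uniform
distributions on $[-r,r]$, $r\ge0$, where $r=0$ stands for $\delta_0$. Both facts
can be found in \cite[\S32]{GK}.

\section{A criterion for unimodality}\label{sec crit}

In this section $\nu$ is as in Subsection~\ref{dens}. For $z=x+\ri y$ in $\C^+$
and $t$ in $\R$ we put
\begin{equation}\label{J}
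N(z,t)=x(x^2+y^2)-t(x^2-y^2),\qquad
J(z)=\int_\R\frac{N(z,t)}{|z-t|^4}\,\tau(\d t),
\end{equation}
and $B(z)=\int|z-t|^{-4}\tau(\d t)>0$. The first lemma shows that $J$ governs the
slope of the density. The computation of $v'$ and $P'$ is as in \cite{HaT}.

\begin{lemma}\label{slope}
The functions $v$, $P$ and $Q$ are analytic on $V$. For $x$ in $V$ and
$\zeta=x+\ri v(x)$ we have $P'(x)>0$ and
\[
Q'(x)=-\frac{J(\zeta)}{v(x)|\zeta|^4B(\zeta)}.
\]
\end{lemma}

\begin{proof}
Since $\partial_yA=-2yB<0$, the implicit function theorem shows that $v$ is
analytic on $V$, with
\[
v'(x)=-\frac{1}{v(x)B(\zeta)}\int_\R\frac{x-t}{|\zeta-t|^4}\,\tau(\d t).
\]
Insert this in $Q'=|\zeta|^{-4}\big((x^2-v^2)v'-2xv\big)$, and use that
$(x^2-v^2)(x-t)+2xv^2=N(\zeta,t)$. This gives the formula for $Q'$.

Next, $\re H'(\zeta)=\partial_y\im H(\zeta)=2v^2B(\zeta)>0$. The number $P'$ is
real, and $P'/H'(\zeta)=1+\ri v'$. Taking real parts gives
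$P'=|H'(\zeta)|^2/\re H'(\zeta)>0$.
\end{proof}

For $R>0$ we consider the punctured circle
\[
C_R=\{x+\ri y\in\C^+\mid x^2+y^2=2Ry\},
\]
on which the function $q(x,y)=y/(x^2+y^2)$ equals $1/(2R)$.

\begin{lemma}\label{top}
Let $x_0$ be a point of $V$.
\begin{enumerate}
\item If $v(x_0)=|x_0|$, then $x_0Q'(x_0)<0$.
\item If $v(x_0)>|x_0|$ and $Q'(x_0)=0$, then $Q''(x_0)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=x_0+\ri v(x_0)$.

(i) Here $J(\zeta)=2x_0^3B(\zeta)$, and Lemma~\ref{slope} applies.

(ii) Let $R=1/(2Q(x_0))$, so that $\zeta\in C_R$. Since $v(x_0)>|x_0|$, we have
$v(x_0)>R$. Thus $\zeta$ lies on the graph of $c(x)=R+\sqrt{R^2-x^2}$, $|x|<R$.
For each real $t$ the function
\[
D_t(x)=|x+\ri c(x)-t|^2=2Rc(x)-2tx+t^2
\]
is positive, with $D_t''=2Rc''<0$. Hence
$(1/D_t)''=2(D_t')^2D_t^{-3}-D_t''D_t^{-2}>0$, and integration with respect to
$\tau$ yields
\begin{equation}\label{convex}
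\frac{\d^2}{\d x^2}A(x+\ri c(x))>0,\qquad(|x|<R).
\end{equation}

At $\zeta$ we have $\partial_yq=(x_0^2-v(x_0)^2)/|\zeta|^4<0$. As $q(x,c(x))$ is
constant and $q(x,v(x))=Q(x)$, the assumption $Q'(x_0)=0$ means that
$v'(x_0)=c'(x_0)$. The two graphs therefore agree to first order at $x_0$. Since
$A(x+\ri v(x))$ is constant, the chain rule gives at $x_0$ that
\[
\frac{\d^2}{\d x^2}A(x+\ri c(x))=(c''-v'')\,\partial_yA,
\qquad Q''=(v''-c'')\,\partial_yq.
\]
By \eqref{convex} and the first identity, $v''(x_0)>c''(x_0)$. The second identity
then shows that $Q''(x_0)<0$.
\end{proof}

\begin{lemma}\label{atom}
If $v(0)=0$ and $Q$ is bounded, then $\nu$ has an atom at $P(0)$.
\end{lemma}

\begin{proof}
By \eqref{v0} we have $a=0$. Choose $R$ such that $Q<1/(2R)$ on $V$. Then the
connected set $C_R$ does not meet $\{A=1\}$. It contains $2\ri R$, and
$A(2\ri R)<1$ because $v(0)=0$. Hence $A<1$ on $C_R$.

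For $t\ne0$, the mean of $|z-t|^{-2}$ over $C_R$ with respect to arc length is
$(|t-\ri R|^2-R^2)^{-1}=t^{-2}$, by the Poisson integral formula. By Tonelli's
theorem the mean of $A$ is thus $\rho(\R)$. So $\rho(\R)<1$, and the lemma follows
from (c) in Subsection~\ref{dens}.
\end{proof}

\begin{theorem}\label{fixed}
Let $\nu$ be a measure in $\ID(\boxplus)$, not a point mass. Then $\nu$ is
unimodal, if and only if
\begin{equation}\label{curve}
xJ(x+\ri y)\ge0\quad\text{whenever $0<y<|x|$ and $A(x+\ri y)=1$.}
\end{equation}
If the inequality in \eqref{curve} is always strict, then $f'$ has at most one
zero in the set $P(V)$, on which $f$ is positive and analytic, and $f''<0$ at such
a zero.
\end{theorem}

\begin{proof}
By Lemma~\ref{slope}, condition \eqref{curve} says that $xQ'(x)\le0$ whenever
$0<v(x)<|x|$.

Assume first that $\nu$ is unimodal and that this condition fails. After
reflecting $\nu$ if necessary, we have a point $x_1>0$ with $0<v(x_1)<x_1$ and
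$Q'(x_1)>0$. The mode then lies to the right of $P(x_1)$. Consequently there is no
atom at $P(0)$, and $Q$ is increasing on $(-\infty,x_1]\setminus\{0\}$. In
particular $Q$ is bounded. By Lemma~\ref{top}(i) the equation $v(x)=x$ has no
solution in $(0,x_1)$. Hence $v(x)<x$ on that interval, and $v(0)=0$. This
contradicts Lemma~\ref{atom}.

Assume conversely that \eqref{curve} holds, and consider the open sets
\[
E_+=\{x\in V\mid x>0,\ Q'(x)>0\},\qquad E_-=\{x\in V\mid x<0,\ Q'(x)<0\}.
\]
By \eqref{curve} and Lemma~\ref{top}(i) we have $v(x)>x$ on $E_+$. Suppose that a
component of $E_+$ has left endpoint $x_0>0$. Then $v(x_0)\ge x_0$, so $x_0\in V$
and $Q'(x_0)=0$. Lemma~\ref{top} gives first $v(x_0)>x_0$ and then $Q''(x_0)<0$,
which is impossible, as $Q'>0$ immediately to the right of $x_0$.

Thus $E_+$ is either empty or an interval $(0,r)$, where $r<\infty$ because $Q$
vanishes at infinity. In the latter case $1/(2v(x))\le Q(x)\le Q(r)$ on $(0,r)$,
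and therefore $0\in V$. The analogous statements hold for $E_-$. The two sets
cannot both be non-empty, since $Q$ would then have a local minimum at the point
$0$ of $V$, contrary to Lemma~\ref{top}(ii).

Now a continuous non-negative function on an interval is decreasing, if it has a
non-positive derivative wherever it is positive. So if $E_+$ and $E_-$ are both
empty, then $Q$ increases on $(-\infty,0)$ and decreases on $(0,\infty)$, and
$\nu$ is unimodal with mode $P(0)$. If $E_+=(0,r)$, then $\nu$ has no atom, and $Q$
is continuous on $\R$, increasing on $(-\infty,r]$ and decreasing on $[r,\infty)$.
Hence $\nu$ is unimodal with mode $P(r)$. The case $E_-\ne\emptyset$ is
symmetric.

Finally, if \eqref{curve} is strict, then by Lemma~\ref{top} every zero of $Q'$ in
$V$ is a strict local maximum with $Q''<0$. Unimodality allows at most one such
point. Since $P'>0$ on $V$, the same holds for $f$.
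\end{proof}

\begin{theorem}\label{process}
For any $\nu$ in $\ID(\boxplus)$ the following conditions are equivalent:
\begin{enumerate}
\item $\nu^{\boxplus s}$ is unimodal for all $s>0$.
\item $xJ(x+\ri y)\ge0$ whenever $0<y<|x|$.
\end{enumerate}
The class of measures satisfying these conditions is closed under $\boxplus$.
\end{theorem}

\begin{proof}
For a point mass $\tau=0$, and both conditions hold. Otherwise, passing from $\nu$
to $\nu^{\boxplus s}$ multiplies $A$ and $J$ by $s$. Every $z$ in $\C^+$ satisfies
$sA(z)=1$ for exactly one $s>0$, so the equivalence follows from
Theorem~\ref{fixed}. The last assertion holds because $\tau$, and hence $J$, is
additive under $\boxplus$.
\end{proof}

\section{The optimal exponent}\label{sec exp}

We now determine the values of $p$ for which $(S_p)$ implies \eqref{crit}. The
extremal case is a pure power, so we begin with the integral
\[
I_p(z)=\int_0^\infty\frac{t^{2-p}N(z,t)}{|z-t|^4}\6t,
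\qquad(p<1,\ z=x+\ri y,\ 0<y<x).
\]
The integrand is asymptotic to $-(x^2-y^2)t^{-1-p}$ as $t\to\infty$. Thus the
integral converges absolutely for $0<p<1$, and $I_p(z)=-\infty$ for $p\le0$.

\begin{lemma}\label{power}
Equation \eqref{pstar} has a unique solution $p_*$ in $(0,1)$. For $p<1$ we have
$I_p\ge0$ throughout the sector $0<y<x$, if and only if $p\ge p_*$.
\end{lemma}

\begin{proof}
We may assume that $0<p<1$. Since $I_p$ is homogeneous of degree $2-p$, we may also
take $z=\e^{\ri\theta}$ with $0<\theta<\pi/4$. A direct computation gives
\[
\frac{2yN(z,t)}{|z-t|^4}=-\im\Big(\frac{z^2}{(z-t)^2}+\frac{2x}{z-t}\Big).
\]
Multiply by $t^2=(z-(z-t))^2$ and expand. As $\im(2xz-z^2)=0$, we obtain
\[
\frac{2yt^2N(z,t)}{|z-t|^4}
=\im\Big(\frac{2\ri yz^2}{z-t}-\frac{z^4}{(z-t)^2}\Big).
\]
With $K=\pi/\sin(\pi p)$ and the principal branch of the power, we have
\[
\int_0^\infty\frac{t^{-p}}{z-t}\6t=-K(-z)^{-p},\qquad
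\int_0^\infty\frac{t^{-p}}{(z-t)^2}\6t=-\frac{Kp(-z)^{-p}}{z}.
\]
Since $(-z)^{-p}=\e^{\ri p(\pi-\theta)}$, it follows that
\[
2yI_p(z)=K\,\im\big(z^2(-z)^{-p}(pz-2\ri y)\big)=K|pz-2\ri y|\sin h(\theta),
\]
where
\[
h(\theta)=\pi p+(2-p)\theta-\arctan\Big(\frac{2-p}{p}\tan\theta\Big).
\]
The arctangent lies between $\theta$ and $\pi/2$, so $-\pi/2<h(\theta)<\pi$. Hence
$I_p(z)$ has the sign of $h(\theta)$. Now
\[
h'(\theta)=\frac{(2-p)(1-p)(4\sin^2\theta-p)}{p^2+4(1-p)\sin^2\theta},
\]
so $h$ attains its minimum at $\theta_p=\arcsin(\frac12\sqrt p)<\pi/6$. At this
point
\[
\frac{2-p}{p}\tan\theta_p=\frac{2-p}{\sqrt{p(4-p)}}=\cot(2\theta_p),
\quad\text{and thus}\quad
h(\theta_p)=\pi p+(4-p)\theta_p-\frac\pi2.
\]
The last expression has derivative at least $\pi-\theta_p>0$ with respect to $p$.
Its limits at $p=0$ and $p=1$ are $-\pi/2$ and $\pi$. This proves both assertions.
\end{proof}

\begin{theorem}\label{sharp}
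Let $p$ be a real number.
\begin{enumerate}
\item If $p\ge p_*$, then every $\nu$ in $\ID(\boxplus)$ whose L\'evy measure
satisfies $(S_p)$ is unimodal, whatever its semicircular component. Unless $\nu$ is
a point mass, the last assertion of Theorem~\ref{fixed} applies to its density.
\item If $p<p_*$, then there exists $\alpha>0$ such that the measure with free
characteristic triplet $(0,\alpha t^{-p}\e^{-t}1_{(0,\infty)}(t)\6t,0)$ is not
unimodal, although its L\'evy measure satisfies $(S_p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $(S_p)$ implies $(S_{p_*})$, we may assume that $p=p_*$, and also that
$\tau\ne0$. By Theorem~\ref{fixed} and reflection it suffices to show that $J(z)>0$
when $0<y<x$. For such $z$ we have $N(z,t)=(x^2-y^2)(t_0-t)$ with $t_0>0$. With $k$
as in \eqref{Sp},
\[
J(z)=\int_{(-\infty,0]}\frac{N(z,t)}{|z-t|^4}\,\tau(\d t)+k(t_0)I_p(z)
+\int_0^\infty\big(k(t)-k(t_0)\big)\frac{t^{2-p}N(z,t)}{|z-t|^4}\6t.
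\]
The first term is non-negative, and so is the second by Lemma~\ref{power}. The
third is non-negative because $k$ decreases on $(0,\infty)$.

If $J(z)=0$, then $\tau$ vanishes on $(-\infty,0]$, and $k$ is almost everywhere
constant on $(0,\infty)$. The constant is $0$, since $p<1$ and
$\rho((1,\infty))<\infty$. So $\tau=0$, which was excluded.

(ii) Let $\nu$ be the measure in question for $\alpha=1$. By Lemma~\ref{power} there
is a point $z$ with $0<y<x$ and $I_p(z)\in[-\infty,0)$. A change of variables gives
\[
\varepsilon^{p-2}J(\varepsilon z)
=\int_0^\infty\e^{-\varepsilon t}\,\frac{t^{2-p}N(z,t)}{|z-t|^4}\6t
\longrightarrow I_p(z),\qquad\text{as $\varepsilon\downarrow0$},
\]
by monotone convergence on each of the intervals $(0,t_0)$ and $(t_0,\infty)$. Hence
$J(\varepsilon z)<0$ for small $\varepsilon$. By Theorem~\ref{fixed} the measure
$\nu^{\boxplus\alpha}$ is not unimodal for $\alpha=1/A(\varepsilon z)$.
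\end{proof}

The case $p=0$ of (ii) shows that the theorem of Hasebe and Sakuma fails without
symmetry, already for compound free Poisson laws with exponentially distributed
jumps.

\section{Symmetric unimodal distributions}\label{sec sym}

In this section no measure is assumed to be infinitely divisible. For $r\ge0$ let
$G_r$ denote the Cauchy transform of the uniform distribution on $[-r,r]$, and put
$F_r=1/G_r$. Thus $G_0(z)=1/z$, and
\begin{equation}\label{Gr}
G_r(z)=\frac1{2r}\log\frac{z+r}{z-r}\quad(r>0),\qquad
g_r(z):=-G_r'(z)=\frac1{z^2-r^2}\quad(r\ge0).
\end{equation}
Note that $\re G_r(z)$ has the sign of $\re z$. For $x>0$, $x\ne r$, the boundary
value of $G_r$ at $x$ is $x^{-1}\ell(r^2/x^2)$, where
\[
\ell(b)=\begin{cases}
L(b),&\text{if $0\le b<1$},\\[.1cm]
\dfrac1bL\Big(\dfrac1b\Big)-\dfrac{\ri\pi}{2\sqrt b},&\text{if $b>1$},
\end{cases}
\qquad\text{and}\qquad L(t)=\sum_{n=0}^\infty\frac{t^n}{2n+1}.
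\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{bdry}
For all $b,\beta$ in $[0,\infty)\setminus\{1\}$ we have
\begin{enumerate}
\item $\re(1/\ell(b))\le1$.
\item $|1-b|\,|\ell(b)-\ell(\beta)|\le|b-\beta|\,|\ell(\beta)|$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{unif}
Let $r,u\ge0$ and $z\in\C^+$.
\begin{enumerate}
\item If $\re z>0$, then $\re F_r(z)\le\re z$.
\item $|1-F_u(z)G_r(z)|\le|1-(z^2-u^2)g_r(z)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Gr} the functions $F_r(z)$ and $(z^2-r^2)G_r(z)$ extend continuously to
$\C^+\cup\R$. Moreover $G_r(z)=z^{-1}+\frac13r^2z^{-3}+O(z^{-5})$ at infinity.

(i) The harmonic function $\re(F_r(z)-z)$ vanishes on the imaginary axis and at
infinity. It is non-positive on $(0,\infty)$ by Lemma~\ref{bdry}(i). By the maximum
principle it is non-positive on the first quadrant.

(ii) The claim is that $|\Phi|\le|u^2-r^2|$ on $\C^+$, where
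\[
\Phi(z)=(z^2-r^2)\big(1-F_u(z)G_r(z)\big).
\]
This function is analytic on $\C^+$ and continuous on $\C^+\cup\R$, and it tends to
$(u^2-r^2)/3$ at infinity. For $x>0$ different from $r$ and $u$, Lemma~\ref{bdry}(ii)
with $b=r^2/x^2$ and $\beta=u^2/x^2$ gives $|\Phi(x)|\le|u^2-r^2|$. By continuity and
the symmetry $\Phi(-\bar z)=\overline{\Phi(z)}$, this bound holds on all of $\R$. The
maximum principle completes the proof.
\end{proof}

\begin{proposition}\label{W}
Let $\mu$ be a symmetric unimodal probability measure. Then $\re G_\mu(z)$ has the
sign of $\re z$. If $z\in\C^+$ and $\re z>0$, then $G_\mu'(z)\ne0$, and
\begin{equation}\label{Wineq}
\im\Big(\frac{-1}{G_\mu'(z)}\Big)\ge2\,\im z\cdot\re F_\mu(z).
\end{equation}
\end{proposition}

\begin{proof}
Let $\E$ denote integration in $r$ with respect to the mixing probability measure in
Khintchine's theorem. Then $G_\mu=\E G_r$ and $-G_\mu'=\E g_r$, and the first assertion
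follows. Fix $z=x+\ri y$ with $x,y>0$, and suppress it from the notation. The
quantities $G_r$, $g_r$ and $r^2|g_r|^2$ are bounded in $r$.

Since $\im g_r=-2xy|g_r|^2<0$, we have $\E g_r\ne0$ and
\begin{equation}\label{e1}
\im\Big(\frac{-1}{G_\mu'}\Big)=2xy\,\frac{\E|g_r|^2}{|\E g_r|^2}.
\end{equation}
On the other hand $\re G_r=|G_r|^2\,\re F_r\le x|G_r|^2$ by Lemma~\ref{unif}(i), so that
\begin{equation}\label{e2}
\re F_\mu=\frac{\E(\re G_r)}{|\E G_r|^2}\le x\,\frac{\E|G_r|^2}{|\E G_r|^2}.
\end{equation}

To compare the two quotients, recall that for a non-zero square integrable $X$,
\[
\min_{w\in\C}\E|1-wX|^2=1-\frac{|\E X|^2}{\E|X|^2},
\]
and that the minimum is attained at $w=\E\overline X/\E|X|^2$. For $X=g_r$ we have
$\overline X=(z^2-r^2)|g_r|^2$. The minimizer is therefore $z^2-u^2$, where
$u^2=\E(r^2|g_r|^2)/\E|g_r|^2\ge0$. With this $u$, Lemma~\ref{unif}(ii) yields
\[
1-\frac{|\E G_r|^2}{\E|G_r|^2}\le\E|1-F_uG_r|^2\le\E|1-(z^2-u^2)g_r|^2
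=1-\frac{|\E g_r|^2}{\E|g_r|^2}.
\]
Together with \eqref{e1} and \eqref{e2} this proves \eqref{Wineq}.
\end{proof}

\begin{theorem}\label{wintner}
Let $\mu_1$ and $\mu_2$ be symmetric unimodal probability measures on $\R$. Then
$\mu_1\boxplus\mu_2$ is symmetric and unimodal, and so is $\mu_1^{\boxplus s}$ for every
$s\ge1$.
\end{theorem}

\begin{proof}
Let $\lambda$ be either of these measures, and use the notation of \eqref{sub}. The
measure $\lambda$ is symmetric, because free convolutions and free convolution powers
commute with reflection.

Let $z=x+\ri y$ with $x,y>0$. If $\re G_\lambda(z)=0$, then every $\omega_j(z)$ is purely
imaginary by Proposition~\ref{W}. So is $F_\lambda(z)$, and \eqref{sub} gives $x=0$, a
contradiction. Hence $\re G_\lambda$ has constant sign on the open first quadrant. The
sign is positive, since $zG_\lambda(z)\to1$ as $z\to\infty$ along the ray $x=y$. It
follows that $\re F_\lambda(z)>0$, and that $\re\,\omega_j(z)>0$ for each $j$.

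Proposition~\ref{W} thus applies to $\mu_j$ at $\omega_j(z)$. In particular
$\omega_j'=G_\lambda'/G_{\mu_j}'(\omega_j)$. Differentiating the second identity in
\eqref{sub}, we get
\[
G_\lambda'\Big(\sum_j\frac{s_j}{G_{\mu_j}'(\omega_j)}+(S-1)F_\lambda^2\Big)=1.
\]
Therefore $G_\lambda'(z)\ne0$. As $F_{\mu_j}(\omega_j)=F_\lambda$, we obtain from
\eqref{Wineq} and \eqref{sub} that
\begin{align*}
\im\Big(\frac{-1}{G_\lambda'}\Big)
&=\sum_js_j\,\im\Big(\frac{-1}{G_{\mu_j}'(\omega_j)}\Big)
-2(S-1)\,\re F_\lambda\cdot\im F_\lambda\\
&\ge2\,\re F_\lambda\Big(\sum_js_j\,\im\,\omega_j-(S-1)\,\im F_\lambda\Big)
=2y\,\re F_\lambda>0.
\end{align*}
So $\im G_\lambda'>0$ on the first quadrant. For each $y>0$ the even probability density
$x\mapsto-\frac1\pi\im G_\lambda(x+\ri y)$ is thus decreasing on $(0,\infty)$. The
corresponding measures converge weakly to $\lambda$ as $y\downarrow0$, and hence $\lambda$
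is unimodal.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{bdry}}\label{app}

The function $L$ is increasing on $[0,1)$, and $L\ge1$. For any constant $\kappa$,
\[
(\kappa-t)L(t)=\kappa+\sum_{n=1}^\infty\Big(\frac{\kappa}{2n+1}-\frac1{2n-1}\Big)t^n.
\]
For $\kappa=1$ all terms of the sum are non-positive, so
\begin{equation}\label{A1}
(1-t)L(t)\ \text{ is decreasing on $[0,1)$ and at most $1$.}
\end{equation}
For $\kappa=2$ and $\kappa=\frac{11}6$ only the term with $n=1$ has a negative
coefficient. This gives
\begin{equation}\label{A2}
(2-t)L(t)\ge\tfrac53,\qquad(\tfrac{11}3-2t)L(t)\ge\tfrac{26}9,\qquad(0\le t<1).
\end{equation}
Write $\ell=X-\ri Y$ with $X$ and $Y$ real. Then $X=L$ and $Y=0$ on $[0,1)$, while for
$t$ in $(0,1)$
\[
X(1/t)=tL(t),\qquad Y(1/t)^2=\tfrac{\pi^2}{4}t.
\]

\begin{proof}[Proof of Lemma~\ref{bdry}]
(i) For $b<1$ this holds because $L\ge1$. For $b=1/t>1$ we have by \eqref{A1} that
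\[
X-X^2=tL(t)(1-tL(t))\le t(1-t)L(t)\le t\le Y^2,
\]
which is the assertion.

(ii) Put $d=|1-b|$ and $e=|1-\beta|$. In the first two cases below we show that
\begin{equation}\label{A3}
d\,|\psi(b)-\psi(\beta)|\le|b-\beta|\,\psi(\beta)
\qquad\text{for $\psi=X$ and for $\psi=Y$},
\end{equation}
which implies (ii).

\emph{Case 1: $b$ and $\beta$ lie on the same side of $1$.} On either side of $1$, the
value $\psi(b)$ decreases and $|1-b|\psi(b)$ increases as $|1-b|$ grows. For $X$ this
follows from \eqref{A1} and the monotonicity of $L$, since $(b-1)X(b)=(1-t)L(t)$ for
$b=1/t>1$. For $Y$ it is immediate. Hence $\psi(b)$ lies between $\psi(\beta)$ and
$(e/d)\psi(\beta)$. As $|b-\beta|=|d-e|$, this gives \eqref{A3}.

\emph{Case 2: $b<1<\beta$.} Now $|b-\beta|=d+e$, and \eqref{A3} is clear for $Y$, since
$Y(b)=0$. For $X$ it suffices to show that $dX(b)\le(d+e)X(\beta)$. Put $t=1/\beta$. If
$b\ge t$, then by \eqref{A1}
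\[
dX(b)=(1-b)L(b)\le(1-t)L(t)=eX(\beta).
\]
If $b<t$, then $dX(b)\le dL(t)=d(1+e)X(\beta)\le(d+e)X(\beta)$, because $d\le1$.

\emph{Case 3: $\beta<1<b$.} Put $t=1/b$ and $\Lambda=L(\beta)$, so that $d=(1-t)/t$. We
must prove that
\[
(X(b)-\Lambda)^2+Y(b)^2\le(1+e/d)^2\Lambda^2.
\]
After expanding and dividing by $t$, this reads
\begin{equation}\label{A4}
tL(t)^2+\frac{\pi^2}4\le2L(t)\Lambda+\frac{2e\Lambda^2}{1-t}
+\frac{te^2\Lambda^2}{(1-t)^2}.
\end{equation}
If $t\le\beta$, then $L(t)\le\Lambda$. If $t\ge\beta$, then $(1-t)L(t)\le e\Lambda$ by
\eqref{A1}. In both cases
\[
tL(t)^2\le tL(t)\Lambda+\frac{te^2\Lambda^2}{(1-t)^2}.
\]
Moreover, by \eqref{A2} and the bound $\Lambda\ge1$,
\[
(2-t)L(t)\Lambda+\frac{2e\Lambda^2}{1-t}\ge\tfrac53\Lambda+2(1-\beta)\Lambda
=(\tfrac{11}3-2\beta)L(\beta)\ge\frac{26}9>\frac{\pi^2}4.
\]
The last two estimates add up to \eqref{A4}.
\end{proof}

\end{document}
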